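\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\BSD}{\mathrm{BSD}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fr}{Fr}
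\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Refined BSD for non-abelian $p$-extensions]{On the refined Birch and Swinnerton-Dyer conjecture for non-abelian $p$-extensions of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Macias Castillo verified the $p$-component of their refined Birch and Swinnerton-Dyer conjecture for elliptic curves of analytic rank zero in families of abelian extensions of $\QQ$. We prove it in families whose Galois group is an arbitrary finite $p$-group, over totally real base fields, and without distinction between ordinary and supersingular primes. The main step is a system of transfer congruences between values of Hasse-Weil-Artin $L$-series that holds in every rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The aim of this article}

\subsubsection{}
Let $A$ be an elliptic curve over a number field $k$, and let $F/k$ be a finite Galois extension of group $G$. In \cite[Conj. 3.3]{BM} Burns and Macias Castillo refine the conjecture of Birch and Swinnerton-Dyer to an equality in $K_0(\ZZ[G],\RR[G])$. We follow them in writing $\BSD_p(A_{F/k})$(iv) for its $p$-component.

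They make this equality explicit in \cite[Th. 6.5]{BM}. For $k=\QQ$ and $L(A,1)\ne0$ they then prove it for infinite families of real abelian fields \cite[Th. 11.4, Cor. 11.5]{BM}, extending work of Bley \cite{Bl}. In these families the $p$-primary Selmer group vanishes, and one has to show that a Mazur-Tate element is a unit of $\ZZ_p[G]$. Much more is now known for abelian $G$. Bullach and Burns \cite{BB} treat abelian $p$-extensions of $\QQ$ in analytic rank zero, for good ordinary $p>3$ with large Galois image. For the setting of Heegner points see Castella and Sano \cite{CS}.

\subsubsection{}
If $G$ is not abelian, the conjecture is difficult even when the Selmer group vanishes. It then says that certain normalised $L$-values form the reduced norm of a unit of $\ZZ_p[G]$, and this requires congruences between $L$-series over different fields.

Dihedral cases were proved by Burns, Macias Castillo and Wuthrich \cite{BMW}. For false Tate extensions there is numerical evidence \cite{DD}, and weak forms of the congruences are known \cite{DW}. Bouganis \cite{Bo} proved congruences in degree $p$ for curves with complex multiplication, under additional hypotheses. We know of no published result that covers general $p$-groups, and our aim is to prove one.

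\subsection{The main contents}

\subsubsection{}
From now on $k$ and $F$ are totally real, $A$ is modular and $p$ is odd. We write $\Omega_A$ for the product of the real periods of a fixed invariant differential on $A$, taken to be a N\'eron differential if $k=\QQ$. Given a finite extension $K$ of $k$, we consider the following condition on $F/k$.
\begin{itemize}
\item[(H$_K$)] No $p$-adic place ramifies in $F/k$, and $A(\kappa_u)[p]=0$ for every place $u$ of $K$ above a place that ramifies in $F/k$.
\end{itemize}

\begin{theorem}\label{A}
Assume that $A$ has no complex multiplication and that $L(A,1)\sqrt{d_k}/\Omega_A$ is a non-zero rational number. Then there is a finite abelian extension $K/k$ such that the following holds for all but finitely many $p$. If $F/k$ is any finite Galois $p$-extension satisfying {\rm (H$_K$)}, then $L(A_F,1)\neq0$ and $\BSD_p(A_{F/k})${\rm (iv)} is valid.
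\end{theorem}

The rationality assumption is part of the classical conjecture over $k$. It is automatic if $A$ is defined over $\QQ$ and $k/\QQ$ is a solvable Galois extension (Remark \ref{solv}).

Over $\QQ$ we can specify the primes $p$ and dispense with $K$. We can also allow ramification at primes of bad reduction, which is excluded in \cite[Th. 6.5, Th. 11.4]{BM}. Set $p^*=(-1)^{(p-1)/2}p$.

\begin{theorem}\label{B}
Let $A/\QQ$ have conductor $N$. Let $\Gal(F/\QQ)=P\times D$, where $P$ is any $p$-group and $D$ is abelian of order prime to $p$, and set $F'=F^P$. Assume that
\begin{itemize}
\item[(a)] $p\nmid Nd_F$, and $A[p]$ is absolutely irreducible over $\QQ(\sqrt{p^*})$;
\item[(b)] $A(F'_u)[p]=0$ for every place $u$ of $F'$ dividing $Nd_F$;
\item[(c)] $\Sel_p(A_{F'})=0$, and $L(A,\eta,1)/\Omega_A$ is a unit above $p$ for every character $\eta$ of $D$.
\end{itemize}
Then $L(A_F,1)\ne0$ and $\BSD_p(A_{F/\QQ})${\rm (iv)} is valid.
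\end{theorem}

For example, take $A=X_0(11)$ and $p\notin\{2,5,11\}$. Then Theorem \ref{B} applies to every Galois $p$-extension of $\QQ$ that ramifies only at primes $q\ne p$ with $p\nmid|A(\mathbb{F}_q)|$.

\begin{corollary}\label{C}
\
\begin{itemize}
\item[(i)] Let $A/k$ be as in Theorem \ref{A}. For almost all $p$ and every finite $p$-group $P$, there are infinitely many $F/k$ of group $P$ for which $\BSD_p(A_{F/k})${\rm (iv)} is valid.
\item[(ii)] Let $A/\QQ$ be an elliptic curve and $F'$ a real abelian field with $L(A_{F'},1)\ne0$. For almost all $p$ and every finite $p$-group $P$, there are infinitely many $F/\QQ$ of group $P\times\Gal(F'/\QQ)$ for which $\BSD_p(A_{F/\QQ})${\rm (iv)} is valid.
\end{itemize}
In both claims $P$ is assumed to be non-trivial.
\end{corollary}

\subsubsection{}
These results rest on congruences that need no assumption on ranks, Selmer groups or $\mu$-invariants. We prove them for Galois $p$-extensions $F/k$ in two settings.
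\begin{itemize}
\item[(I)] $k=\QQ$, $\Omega=\Omega_A$, and condition (a) of Theorem \ref{B} holds.
\item[(II)] $A$ has no complex multiplication, and $\Omega\in\CC^\times$ is such that $L(A,\eta,1)/\Omega$ is algebraic for all totally even Hecke characters $\eta$ of finite order. The prime $p$ is large in terms of $(A,k,\Omega)$, and (H$_K$) holds for the abelian extension $K/k$ chosen in \S\ref{baseII}.
\end{itemize}
A number $\Omega$ as in (II) exists by \cite{Sh}.

Let $\cO$ be the valuation ring of a finite unramified extension of $\QQ_p$, and let $\mu_\cO$ be its group of roots of unity. For $H\le H'\le G$, let $V^{H'}_H:\cO[H'^{\ab}]\to\cO[H^\ab]$ be the $\ZZ_p$-algebra homomorphism with
\[ V^{H'}_H(\zeta h)=\zeta^{[H':H]}\Ver(h)\qquad(\zeta\in\mu_\cO,\ h\in H'^{\ab}),\]
where $\Ver$ is the transfer. We write $\mu$ for the M\"obius function of finite groups.

\begin{theorem}\label{D}
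Assume {\rm (I)} or {\rm (II)}. Let $\Sigma$ be a finite set of finite places of $k$, none above $p$, containing all that are bad for $A$ or ramified in $F$. For $H\le G$ define $\Theta_H\in\CC_p[H^\ab]$ by
\[\chi(\Theta_H)=L_\Sigma(A,\Ind_H^G\chi,1)/\Omega^{[G:H]}\]
for all characters $\chi$ of $H^\ab$. Then $\Theta_H\in\cO[H^\ab]$ for a suitable $\cO$, and whenever $H\trianglelefteq H''\le G$ one has
\begin{equation}\label{MW}
\sum_{H\le H'\le H''}\mu(H'/H)\,V^{H'}_H(\Theta_{H'})\in\Bigl\{\sum_{\gamma\in H''/H}\gamma a\gamma^{-1}:a\in\cO[H^\ab]\Bigr\}.
\end{equation}
In particular, for every character $\psi$ of $G$ the number $L_\Sigma(A,\psi,1)/\Omega^{\psi(1)}$ is $p$-integral, and it is congruent to $(L_\Sigma(A,1)/\Omega)^{\psi(1)}$ modulo the maximal ideal.
\end{theorem}

We do not prove $\BSD_p(A_{F/k})$(iv) when the Selmer group is non-zero or when $p$ ramifies. In the first case one would also have to compare $\Theta_H$ with a Fitting ideal over $F^H$, and our method does not do this.

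\subsubsection{}
The proof starts from the intersection of two modular symbols on the Hilbert modular variety of $F$. The intersection points form a $G$-set, and its $H$-fixed points are the intersection points for $F^H$ (\S\ref{geom}). This gives congruences, but projecting to the eigenspace of $A$ introduces denominators. In \S\ref{defo} we write a multiple of the projector as the determinant of an equivariant matrix of Hecke operators, obtained from relations in a deformation ring. The terms of this determinant again form a $G$-set. It remains to check that one number attached to $k$ is a unit, and we do so in \S\ref{base}.

Several ideas come from earlier work. Congruences of the shape (\ref{MW}) are due to Ritter and Weiss \cite{RW}. Deducing statements in $K_1$ from congruences by means of the integral logarithm is the strategy of Kato, Ritter-Weiss and Kakde \cite{Kak}. The use of fixed points to study base change modulo $p$ is due to Clozel and to Treumann and Venkatesh \cite{TV}. Our intersection formula is a topological form of Jacquet's relative trace formula \cite{Ja}, and our local test vectors are those of Howe. The determinant is the one that occurs in Wiles's numerical criterion \cite[\S5]{DDT}.

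\subsection{General notation}
We fix an isomorphism $j:\CC\cong\CC_p$ and enlarge $\cO$ when necessary. We write $d_L$ for the discriminant of a number field $L$, $\kappa_u$ for the residue field of a place $u$, and $\Sel_p$ for the $p$-primary Selmer group. The subscript $\Sigma$ on an $L$-series indicates removal of the Euler factors in $\Sigma$. We identify linear Galois characters with Hecke characters. Results of \cite{BM} are numbered as in the arXiv version.

\section{Group determinants and congruences}

In this section $G$ is any finite $p$-group.

\subsection{Marked sets}
A \emph{marked $G$-set} is a finite $G$-set $\cZ$ together with elements $a_{z,H}\in\mu_\cO\times H^\ab$, one for each $H\le G$ and $z\in\cZ^H$. We require these to be compatible with conjugation by $G$, and to satisfy $a_{z,H}=V^{H'}_H(a_{z,H'})$ if $H\le H'$ and $z\in\cZ^{H'}$.

Let $\cB\subseteq\prod_H\cO[H^\ab]$ be the $\ZZ_p$-span of the families $(\sum_{z\in\cZ^H}a_{z,H})_H$. It is a closed subring, since products of marked sets are marked. It is stable under the componentwise augmentation map $\aug$.

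For a $\CC_p$-valued function $\theta$ on the characters of $G$, define $\theta_H\in\CC_p[H^\ab]$ by $\chi(\theta_H)=\theta(\Ind_H^G\chi)$. We write $\theta\in\cB$ if $(\theta_H)_H\in\cB$. For $u\in\cO[G]$, let $\Det(u)$ send $\psi$ to the determinant of $u$ in a representation of character $\psi$.

\begin{lemma}\label{easy}
Let $x\in\cB$.
\begin{itemize}
\item[(i)] The family $x$ satisfies (\ref{MW}).
\item[(ii)] One has $\chi(x_H)\equiv\aug(x_G)^{[G:H]}$ modulo the maximal ideal. If $\aug(x_G)$ is a unit, then $x\in\cB^\times$.
\item[(iii)] $\Det(u)\in\cB$ for every $u\in\cO[G]$.
\end{itemize}
\end{lemma}

\begin{proof}
For a marked set, M\"obius inversion identifies the left side of (\ref{MW}) with the sum of $a_{z,H}$ over those $z$ whose stabiliser in $H''$ is $H$. These form a free $H''/H$-set, which proves (i). The congruence in (ii) follows from (i) along a chain of subgroups of index $p$. If $\aug(x_G)$ is a unit, then $x$ is therefore invertible in $\prod_H\cO[H^\ab]$. This ring is finite over $\cB$, so $x\in\cB^\times$.

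For (iii) we may assume by continuity that $u=\sum_{i\in I}\zeta_ig_i$, with $I$ finite, $\zeta_i\in\mu_\cO$ and $g_i\in G$. Let $\cZ$ be the set of maps $z:G\to I$ for which $\sigma_z:s\mapsto sg_{z(s)}$ is a permutation of $G$. The group $G$ acts on $\cZ$ by left translation. For $z\in\cZ^H$, let $s$ run over representatives of $H\backslash G$ and write $\sigma_z(s)=h_ss'$, with $h_s\in H$ and $s'$ a representative. Put
\[a_{z,H}=\sgn(\sigma_z)\prod_s\zeta_{z(s)}h_s .\]
The definition of the transfer shows that this is a marking. As $|H|$ is odd, $\sigma_z$ has the same sign as the permutation it induces on $H\backslash G$. Hence $\sum_{z\in\cZ^H}\chi(a_{z,H})$ is the expansion of the determinant of $u$ on $\Ind_H^G\chi$.
\end{proof}

\subsection{A criterion}
We use the following facts from \cite[Th. 6.6, Th. 7.3]{Ol}. Let $\varphi$ be the Frobenius of $\cO$. On linear combinations of conjugacy classes put $\Phi(\sum a_g[g])=\sum\varphi(a_g)[g^p]$. Then $\Gamma=(1-\Phi/p)\circ\log$ maps $1+\mathrm{rad}\,\cO[G]$ onto the set of sums $\sum a_g[g]$ with $a_g\in\cO$ and $\prod g^{\mathrm{Tr}(a_g)}=1$ in $G^\ab$. If $G$ is abelian, the torsion subgroup of $1+\mathrm{rad}\,\cO[G]$ is $G$.

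\begin{proposition}\label{crit}
Let $\theta$ be a homomorphism from the group of virtual characters of $G$ to $\CC_p^\times$ with $\theta(1_G)\in\cO^\times$. Suppose that there is $x\in\cB^\times$ with $\theta_H\in\CC_p^\times\cdot x_H$ for all $H$. Then $\theta=\Det(u)$ for some $u\in\cO[G]^\times$.
\end{proposition}

\begin{proof}
We may assume that $\theta(1_G)=1$ and $\aug(x)=1$. Then $\theta_H=c_Hx_H$ with $c_H=\theta(\Ind_H^G1)$. If $H$ has index $p$ in $H'$, then $c_H$ is the product of $\chi(\theta_{H'})$ over the characters of $H'/H$. By downward induction, $c_H\in1+p\cO$ for all $H$.

Since $G$ is monomial, $\theta$ takes values in principal units. Write $\log\theta(\psi)=\sum_{[g]}\lambda_g\psi(g)$, and let $Z_g$ be the centraliser of $g$. If $H$ is abelian, the coefficient of $h\in H$ in $\log\theta_H$ is
\begin{equation}\label{coef}
(\log\theta_H)(h)=[Z_h:H]\lambda_h .
\end{equation}
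In particular $\lambda_g\in\cO[1/p]$. Put $\nu=\sum\nu_g[g]=(1-\Phi/p)(\sum\lambda_g[g])$. We claim that each $\nu_g$ lies in $\cO$.

Let $g\ne1$, and set $C=\langle g\rangle$ and $Z=Z_g$. The classes $[h]$ with $[h^p]=[g]$ correspond to the $Z$-orbits of $p$-th roots of $g$, and the orbit of $h$ has $[Z:Z_h]$ elements. So (\ref{coef}) gives
\[[Z:C]\nu_g=(\log\theta_C)(g)-\sum_{h^p=g}\varphi\bigl((\log\theta_{\langle h\rangle})(h)\bigr).\]
Since $g\neq1$, we may replace $\theta$ by $x$ on the right.

For $C\le H\le Z$ put $y_H=V^H_C(x_H)$. The transfer to the central subgroup $C$ is $h\mapsto h^{[H:C]}$. Thus $y_H\in\cO[C^p]$ unless $H$ is cyclic. For cyclic $H$, the number $\mu(H/C)$ is $1$, $-1$ or $0$ according as $[H:C]$ is $1$, $p$ or larger. It follows that
\begin{equation}\label{nu}
[Z:C]\nu_g=\sum_{C\le H\le Z}\mu(H/C)\,(\log y_H)(g).
\end{equation}

Let $B$ be the ring spanned over $\cO$ by the families $(|Y^H|)_{C\le H\le Z}$, where $Y$ is a finite $Z/C$-set. For $b\in B$ the sum $\sum_H\mu(H/C)b_H$ is divisible by $[Z:C]$, because for a set $Y$ it counts the points in free orbits. In a marked set the function $z\mapsto a_{z,C}$ is constant on $Z$-orbits, and so $y=(y_H)_H$ belongs to $B[C]$.

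Lift $1-y$ to a polynomial $b(T)\in B[T]$, with $T$ mapping to $g$. Differentiating $b^n$ shows that its coefficient of $T^i$ lies in $nB$ whenever $p\nmid i$. Hence the coefficient of $g$ in $(1-y)^n/n$ lies in $B$, and therefore so does that of $\log y$. Now (\ref{nu}) gives $\nu_g\in\cO$. Since $\sum_{[g]}\nu_g=0$, also $\nu_1\in\cO$. This proves the claim.

The image of $\nu$ in $\cO[G^\ab]$ is $\Gamma(\theta_G)$, so $\nu=\Gamma(u)$ for some $u\in1+\mathrm{rad}\,\cO[G]$. The map $1-\Phi/p$ is injective, since two distinct powers of $\Phi$ coincide. Hence $\theta'=\theta/\Det(u)$ takes values in roots of unity, and so $\theta'_H\in H^\ab$ for all $H$. After multiplying $u$ by an element of $G$ we have $\theta'_G=1$.

By Lemma \ref{easy}(iii), $\theta'_H=c_Hx'_H$ with $x'\in\cB$. Suppose that $H$ has index $p$ in $H'$ and that $\theta'_{H'}=1$. Then (\ref{MW}) shows that the coefficient of $1$ in $\theta'_H$ is a unit, so $\theta'_H=1$. By induction $\theta'=1$.
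\end{proof}

\section{Intersections of modular symbols}\label{geom}

In this section and the next, $F/k$ is a Galois $p$-extension of group $G$. We assume that $p\nmid d_F$, that $A$ has good reduction above $p$, and that $\bar\rho=A[p]$ is absolutely irreducible over $k$. As $G$ is a $p$-group of odd order, $\bar\rho$ remains absolutely irreducible over $F$.

We fix a finite set $\Sigma$ of at least two finite places of $k$, none above $p$. It must contain all places that are bad for $A$, ramify in $F$, or divide the different $\mathfrak d$ of $k$. For $H\le G$ we put $L=F^H$ and $d=[L:\QQ]$. By cyclic base change, $A_L$ corresponds to a cuspidal representation $\pi_L$ of $\bG(\Ad_L)$, where $\bG=\mathrm{PGL}_2$.

\subsection{Level structures}
For $v\in\Sigma$ let $\varpi_v$ be a uniformiser and $q_v$ the residue characteristic. Fix integers $m$ and $n$ such that, with $B_v=|\varpi_v^{m+1}\mathfrak d|_v^{-1}$,
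\[|\varpi_v|^m\le|q_v|\quad\text{and}\quad|\varpi_v|^nB_v^2\le1\qquad(v\in\Sigma).\]
For a place $w$ of $L$ above $v$, extend $|\cdot|_v$ to $L_w$ and put
\[J_w=\Bigl\{\begin{pmatrix}a&b\\c&1\end{pmatrix}:|a-1|<|\varpi_v|^m,\ |b|\le B_v,\ |c|\le|\varpi_v|^n\Bigr\}.\]
This is a pro-$q_v$ subgroup of $\bG(L_w)$. Let $U_w$ be the subgroup given by $|b|\le1$. At all other finite places put $U_w=\bG(\cO_{L_w})$, and set $U_L=\prod U_w$.

Let $\be_L=\be_\QQ\circ\mathrm{Tr}_{L/\QQ}$ be the standard additive character. Since $L_w/k_v$ is tame, the inverse different of $L_w$ is $\{x:|x|<|\varpi_v|^mB_v\}$. It follows that $\be_L(b)$ defines a character of $J_L=\prod_{w\mid\Sigma}J_w$ that is trivial on each $U_w$. We denote it again by $\be_L$.

An element of $U_w$, for $w\mid\Sigma$, has eigenvalue ratio $\lambda$ with $|\lambda-1|<|q_v|$. So $U_w$ is torsion-free, and $\bG(L)$ acts freely in the quotient
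\[Y_L=\bG(L)\backslash(\CC\setminus\RR)^d\times\bG(\Ad_{L,f})/U_L.\]
Let $E_L$ be the Hecke operator that acts on chains by
\[[z,g]\mapsto\sum_{h}\be_L(h)[z,gh],\]
where $h$ runs over $J_L/\prod_{w\mid\Sigma}U_w$. Under Poincar\'e duality it is the projector onto the $\be_L$-eigenspace of $J_L$, multiplied by an integer prime to $p$.

The boundary components of the Borel-Serre compactification $\overline Y_L$ are indexed by the classes of pairs $(x,g)\in\mathbb{P}^1(L)\times\bG(\Ad_{L,f})$. Fix distinct $v_1,v_2\in\Sigma$. Let $\partial$ be the union of the components for which the inequality $|g_w^{-1}x|\le B_v$ holds either at all $w\mid v_1v_2$ or at none. Let $\partial'$ be the rest of the boundary. Since $J_w$ preserves the disc $|x|\le B_v$, both parts are stable under $E_L$ and under the Hecke operators $T_w$ for $w\nmid\Sigma$. We use the intersection pairing
\[\langle\ ,\ \rangle:H_d(\overline Y_L,\partial';\CC)\times H_d(\overline Y_L,\partial;\CC)\to\CC .\]
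Its sign is normalised so that a crossing of two products of curves counts with the product of the $d$ individual signs.

By \cite{Ha}, each of these homology groups is the direct sum of the cuspidal part and a part on which all systems of Hecke eigenvalues have reducible Galois representations. The cuspidal part is semisimple. It is represented by rapidly decreasing forms attached to cusp forms of parallel weight two. We write $\varepsilon_L$ for the projector onto the $\pi_L$-isotypic component.

\subsection{Modular symbols}
We identify $t$ with $\mathrm{diag}(t,1)$. For $g\in\bG(\Ad_{k,f})$ put $U_L^g=\Ad_{L,f}^\times\cap gU_Lg^{-1}$. Let $\alpha$ be a Hecke character of $L$ of finite order that is trivial on $U_L^g$. We write $y_L(g,\alpha)$ for the locally finite cycle
\[L^\times\backslash\Ad_L^\times/U_L^g\to Y_L,\qquad t\mapsto[t_\infty i,t_fg],\]
oriented by $\bigwedge dt/t$ and weighted by $\alpha(t)$. Each component is a compact torus times $\RR$, with ends at $(0,t_fg)$ and $(\infty,t_fg)$.

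A \emph{datum} is a pair $(r,\eta)$, with $\eta$ a Hecke character of $k$ of finite order prime to $p$, of one of two kinds:
\begin{itemize}
\item $r=1$, and the conductor of $\eta$ divides $\prod_{v\in\Sigma}v^{m+1}$;
\item $k=\QQ$, $r$ is a prime outside $\Sigma\cup\{p\}$, and $\eta$ is a Dirichlet character modulo $r$.
\end{itemize}
We call it \emph{even} if $\eta$ is totally even and, when $r>1$, non-trivial. Let $g_r$ be $\left(\begin{smallmatrix}1&1/r\\0&1\end{smallmatrix}\right)$ at $r$ and trivial elsewhere, with $g_1=1$. Let $W$ be $\left(\begin{smallmatrix}0&1\\ \varpi_{v_2}^n&0\end{smallmatrix}\right)$ at $v_2$ and trivial elsewhere. It normalises $U_L$.

Fix a datum $(\ell,\beta)$ and put $g'=g_\ell W$. For an even datum $(r,\eta)$ and a character $\chi$ of $H^\ab$, set
\[y'_L=y_L(g',\beta\circ \mathrm{N}_{L/k}),\qquad y_L(\eta,\chi)=y_L(g_r,\chi\cdot\eta\circ \mathrm{N}_{L/k}).\]
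The first cycle has its ends in $\partial'$ and the second in $\partial$. We define
\[I_L(\eta,\chi)=\langle\varepsilon_LE_Ly_L',\,y_L(\eta,\chi)\rangle .\]

\begin{lemma}\label{hecke}
There is a constant $C_L$, independent of $(r,\eta)$ and $\chi$, such that
\[I_L(\eta,\chi)=C_L\cdot\tau_\eta^{[G:H]}\cdot L_\Sigma(A,\eta\Ind_H^G\chi,1).\]
Here $\tau_\eta=1$ if $r=1$, and otherwise $\tau_\eta\in\cO^\times$ is a Gauss sum modulo $r$.
\end{lemma}

\begin{proof}
Let $w\mid v\in\Sigma$, and let $\mathcal W$ be the Kirillov function of an $\be_L$-eigenvector of $J_w$. Then $\be_L(ab)\mathcal W(a)=\be_L(b)\mathcal W(a)$ for $|b|\le B_v$. So $\mathcal W$ is supported on the group $\{a:|a-1|<|\varpi_v|^m\}$, under which it is also invariant. It is therefore a multiple of the characteristic function $\mathcal W_1$ of this group.

The form dual to $\varepsilon_LE_Ly'_L$ thus has finite part $\mathcal W_1$ above $\Sigma$ and spherical elsewhere. Its integral over $y_L(\eta,\chi)$ is Hecke's integral, and so is a product of local integrals. The archimedean ones do not depend on $\eta$ or $\chi$, since both are totally even. Those above $\Sigma$ are $1$. Those at places prime to $\Sigma$ and $r$ are the Euler factors.

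At $w\mid r$ only units contribute, and we get the Gauss sum of $\eta\circ\mathrm{N}$ over $\kappa_w$. Residue degrees above $r$ are odd, so by the Hasse-Davenport relation these sums have product $\tau_\eta^{[L:k]}$.
\end{proof}

\subsection{Galois descent}
Let $\cS$ be the set of places of $F$ above a finite set of places of $k$ that split completely in $F$ and are prime to $\Sigma$ and to $pr\ell$. We identify $H\backslash\cS$ with a set of places of $L$.

Let $M$ be a square matrix indexed by $\cS$, whose entries are polynomials or power series in variables indexed by $\cS$. Call $M$ \emph{equivariant} if $M_{\gamma s,\gamma s'}=\gamma(M_{s,s'})$ for $\gamma\in G$. In this case let $M_H$ be the matrix indexed by $H\backslash\cS$ whose $(Hs,Hs')$-entry is obtained from $\sum_{h\in H}M_{s,hs'}$ by identifying the variables in each $H$-orbit.

\begin{proposition}\label{descent}
Let $M$ be equivariant with entries in $\ZZ_p[T_s:s\in\cS]$, and regard $\det(M_H)$ as a Hecke operator on $Y_L$. Then there is $x\in\cB$ such that, for all $H$ and $\chi$,
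\[\chi(x_H)=\langle\det(M_H)E_Ly'_L,\,y_L(\eta,\chi)\rangle .\]
\end{proposition}

\begin{proof}
Put $g=g_r$. Consider the triples
\[(\gamma,t,t')\in\bG(L)\times\Ad_L^\times/U_L^g\times\Ad_L^\times/U_L^{g'}\quad\text{with}\quad\gamma(t_\infty i)=t'_\infty i.\]
The group $L^\times\times L^\times$ acts freely on them, with $(a,a')$ sending a triple to $(a'\gamma a^{-1},at,a't')$. Let $\Xi_L$ be the set of orbits. For $\xi\in\Xi_L$ put $h(\xi)=g'^{-1}t_f'^{-1}\gamma t_fg$, which is a well-defined double coset of $U_L$.

We first show that $\Xi_F^H=\Xi_L$. Each local factor of $U_F^g$ or $U_F^{g'}$ either has pro-order prime to $p$ or is the unit group at a place unramified over $k$. So both groups have trivial $H^1(H,-)$, and the $H$-fixed triples for $F$ are the triples for $L$. By Hilbert's Theorem 90 each $H$-fixed orbit contains a fixed triple. This triple is unique up to $L^\times\times L^\times$, as required.

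Next let $T^b=\prod_{w\in H\backslash\cS}T_w^{b_w}$ be a monomial. Let $N_w(\xi,b)\in\ZZ_{\ge0}$ be the value at $h(\xi)_w$ of the function $T_w^{b_w}$ in the spherical Hecke algebra. Call $\xi$ \emph{admissible} if $h(\xi)_w\in J_w$ for $w\mid\Sigma$, and $h(\xi)_w\in U_w$ for all other $w$ outside $H\backslash\cS$.

Since $\bG(L)$ acts freely, the intersections of $T^bE_Ly'_L$ with $y_L(\eta,\chi)$ are indexed by the admissible $\xi$ with all $N_w(\xi,b)\ne0$. Admissibility above $v_1$ forces the diagonal entries of $\gamma$ to be non-zero. Admissibility above $v_2$ does the same for the other two entries. At each real place the geodesics $\gamma(i\RR^\times)$ and $i\RR^\times$ are therefore distinct, and cross transversally. Let $\iota_L(\xi)$ be the product of the signs of these crossings. The two cycles end in disjoint parts of the boundary, so there are finitely many intersections, and
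\begin{equation}\label{count}
\langle T^bE_Ly'_L,y_L(\eta,\chi)\rangle=\sum_{\xi\text{ admissible}}\chi(a_{\xi,H})\prod_{w\in H\backslash\cS}N_w(\xi,b).
\end{equation}
Here
\[a_{\xi,H}=\iota_L(\xi)\,\be_L(h(\xi)_\Sigma)\,\eta(\mathrm{N}_{L/k}t)\,\beta(\mathrm{N}_{L/k}t')\cdot\mathrm{rec}_{F/L}(t)\in\mu_\cO\times H^\ab .\]
If $\xi$ is fixed by $H'\ge H$, then passing from $F^{H'}$ to $L$ raises each of the first four factors to the power $[H':H]$. By class field theory it applies the transfer to the last. Hence $a_{\xi,H}=V^{H'}_H(a_{\xi,H'})$. Compatibility with conjugation holds by transport of structure.

By continuity we may assume that the entries of $M$ have coefficients in $\ZZ_{\ge0}$. Write them, equivariantly, as sums of labelled monomials. Let $\mathcal D$ be the $G$-set of pairs $\mathfrak t=(\sigma,(e_s)_s)$, where $\sigma$ is a permutation of $\cS$ and $e_s$ is a term of $M_{s,\sigma(s)}$. Write $\prod_se_s=T^{b(\mathfrak t)}$. The set $\mathcal D^H$ indexes the terms in the expansion of $\det(M_H)$. For $\mathfrak t\in\mathcal D^H$ the exponents $b(\mathfrak t)$ are constant on $H$-orbits. As $|H|$ is odd, the corresponding term is $\sgn(\sigma)\prod_{w\in H\backslash\cS}T_w^{b(\mathfrak t)_w}$.

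Finally let $\cZ$ be the finite $G$-set of triples $(\xi,\mathfrak t,\nu)$, with $\xi\in\Xi_F$ admissible, $\mathfrak t\in\mathcal D$, and $\nu:\cS\to\ZZ$ satisfying $1\le\nu(s)\le N_s(\xi,b(\mathfrak t))$. Mark it by the elements $\sgn(\sigma)a_{\xi,H}$. If $\xi$ and $\mathfrak t$ are fixed by $H$, the number of $H$-fixed $\nu$ is $\prod_{w\in H\backslash\cS}N_w(\xi,b(\mathfrak t))$. By (\ref{count}), the family attached to $\cZ$ has the required values.
\end{proof}

\section{Deformation rings and Hecke projectors}\label{defo}

\subsection{Statement of the main result}
Let $R_L$ be the universal ring for deformations of $\bar\rho|_{G_L}$ that have cyclotomic determinant, are unramified outside $\Sigma$ and $p$, and are flat above $p$. Let $\wp$ be the kernel of the map $R_k\to\ZZ_p$ given by $T_p(A)$. Let $c_\Sigma$ generate the Fitting ideal of the $\ZZ_p$-module $\wp/\wp^2$.

\begin{theorem}\label{key}
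Let $(r,\eta_0)$ be an even datum. Then $c_\Sigma I_k(\eta_0,1)\in\cO$. If this number is a unit, then $\Omega_0=L_\Sigma(A,\eta_0,1)$ is non-zero, and for every even datum $(1,\eta)$ the function
\[\theta^\eta:\psi\mapsto L_\Sigma(A,\eta\psi,1)/\Omega_0^{\psi(1)}\]
belongs to $\cB$.
\end{theorem}

\subsection{The proof of Theorem \ref{key}}

\subsubsection{}
A cuspidal system of eigenvalues on $Y_L$ has a two-dimensional $p$-adic Galois representation. It has cyclotomic determinant, is unramified outside $\Sigma$ and $p$, and is crystalline of weights $\{0,1\}$ above $p$ (see \cite{Sk}). In particular it is flat above $p$.

Only finitely many systems of eigenvalues occur in the groups $H_d(\overline Y_L,\partial')$ as $L$ varies. The noetherian ring $R_F$ is topologically generated by traces. By the Chebotarev theorem we can therefore choose $\cS$ with the following two properties, in which $X_s=T_s-a_s(A)$.
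\begin{itemize}
\item[(S$_1$)] The map $\Lambda_F=\ZZ_p[[X_s:s\in\cS]]\to R_F$ that sends $T_s$ to the trace of $\Fr_s$ is surjective.
\item[(S$_2$)] If all $X_w$ with $w\in H\backslash\cS$ have non-unit eigenvalue in one of these systems, then it is cuspidal and its residual representation restricts to $\bar\rho$ on $G_F$.
\end{itemize}
Define $\Lambda_k\to R_k$ in the same way, using $G\backslash\cS$. Let $\mathfrak a_F$ and $\mathfrak a_k$ be the two kernels.

\begin{lemma}\label{lift}
The map $\Lambda_k\to R_k$ is surjective, and the natural map $\Lambda_F\to\Lambda_k$ sends $\mathfrak a_F$ onto $\mathfrak a_k$.
\end{lemma}

\begin{proof}
The group $G$ acts on $R_F$ by conjugating deformations, and $\Lambda_F\to R_F$ is equivariant. So $R'=R_F\otimes_{\Lambda_F}\Lambda_k$ is the largest quotient of $R_F$ with trivial action. We must show that restriction induces an isomorphism $R'\to R_k$.

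Let $\rho'$ be the deformation over $R'$, and let $\gamma\in G_k$. There is a matrix $\tilde\rho(\gamma)$, unique up to scalars, that conjugates $\rho'(\sigma)$ to $\rho'(\gamma\sigma\gamma^{-1})$ for all $\sigma\in G_F$. As $p$ is odd, exactly one choice lifts $\bar\rho(\gamma)$ and has cyclotomic determinant. Then $\tilde\rho$ is the unique deformation of $\bar\rho$ with this determinant that extends $\rho'$.

It is unramified outside $\Sigma$ and $p$. It is also flat: finite flat models over an unramified extension of $\ZZ_p$ are unique by Raynaud's theorem, and so they descend. Hence $\tilde\rho$ defines an inverse $R_k\to R'$.
\end{proof}

\subsubsection{}
Elements of $\mathfrak a_F$ and $\mathfrak a_k$ have no constant term, because $T_p(A)$ corresponds to the point $X=0$. Choose $f_v\in\mathfrak a_k$, for $v\in G\backslash\cS$, whose linear terms generate the module of linear terms of $\mathfrak a_k$. For each $v$ choose $s\mid v$ and a lift $f_s\in\mathfrak a_F$ of $f_v$, and put $f_{\gamma s}=\gamma(f_s)$. We can write
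\[f_s=\sum_{s'\in\cS}M_{s,s'}X_{s'}\]
with an equivariant matrix $M$ over $\Lambda_F$. Let $\Delta_H\in\ZZ_p$ be the constant term of $\det(M_H)$. Then $\Delta_G\in c_\Sigma\ZZ_p^\times$.

Form $M^{(i)}$ by truncating the entries of $M$ in degree $i$ and multiplying row $s$ by $1-X_s^{i!}$. We claim that on $H_d(\overline Y_L,\partial';\CC_p)$ one has
\begin{equation}\label{limit}
\lim_{i\to\infty}\det(M^{(i)}_H)=\Delta_H\cdot\varepsilon_L .
\end{equation}

We check this on each generalised eigenspace. If some $X_w$ has unit eigenvalue, the factor $1-X_w^{i!}$ tends to zero. The other factors preserve a lattice, so the limit is zero.

Otherwise (S$_2$) shows that the $X_w$ act by scalars $x_w$, and that the associated Galois representation gives a point of $R_F$. All $f_s$ vanish at this point, so $M_H(x)x=0$. The limit is $\det M_H(x)$, and this is zero unless $x=0$. If $x=0$, then (S$_1$) shows that the representation agrees with that of $A$ on $G_F$. It is then a twist of it by a character of $H$. Comparing determinants shows that this character has order dividing two, and so is trivial. Thus the eigenspace is that of $\pi_L$, and (\ref{limit}) follows.

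\subsubsection{}
Let $\eta'$ be $\eta_0$ or $\eta$, with the corresponding datum. Since $\cB$ is closed, Proposition \ref{descent}, (\ref{limit}) and Lemma \ref{hecke} give $x^{\eta'}\in\cB$ with
\[\chi(x_H^{\eta'})=\Delta_HI_L(\eta',\chi)=\Delta_HC_L\cdot\tau_{\eta'}^{[G:H]}L_\Sigma(A,\eta'\Ind_H^G\chi,1).\]
Taking $H=G$ and $\chi=1$ proves the first assertion of the theorem.

Suppose that $c_\Sigma I_k(\eta_0,1)$ is a unit. Then $x^{\eta_0}\in\cB^\times$ by Lemma \ref{easy}(ii), so no value $L_\Sigma(A,\eta_0\psi,1)$ vanishes. Proposition \ref{crit} gives $\theta^{\eta_0}=\Det(u)$ with $u\in\cO[G]^\times$. Hence the family of constants
\[\bigl(\Delta_HC_L\Omega_0^{[G:H]}\bigr)_H=x^{\eta_0}/\Det(\tau_{\eta_0}u)\]
belongs to $\cB^\times$. Dividing $x^\eta$ by this family gives $\theta^\eta\in\cB$.\qed

\section{The base field and the proof of Theorem \ref{D}}\label{base}

In each of the settings (I) and (II) we shall find data $(r,\eta_0)$ and $(\ell,\beta)$ for which
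\begin{equation}\label{goal}
c_\Sigma I_k(\eta_0,1)\in\cO^\times\quad\text{and}\quad L_\Sigma(A,\eta_0,1)/\Omega\in\cO .
\end{equation}
We write $P_v(\eta)$ for the inverse of the Euler factor of $L(A,\eta,s)$ at $v$, evaluated at $s=1$.

\subsection{The rational field}
Assume (I), and let $\Sigma$ be any set as in \S\ref{geom}. Let $f_\Sigma$ be the cusp form with $L$-series $L_\Sigma(A,s)$. Its level is $N_\Sigma=N\prod_{q\in\Sigma}q^{e_q}$, where $e_q$ is the degree of the Euler factor at $q$. Take $n$ so large that $N_\Sigma$ divides $N'=\prod_{q\in\Sigma}q^n$.

\subsubsection{}
Let $\mathfrak m$ be the maximal ideal defined by $f_\Sigma$ in the $p$-adic Hecke algebra $\mathbb T$ of level $\Gamma_0(N_\Sigma)$. We use the following results of Wiles, Taylor-Wiles and Diamond, together with Mazur's multiplicity one theorem (\cite{Wi,Di}; see also \cite[\S\S3--5]{DDT}).
\begin{itemize}
\item The map $R_\QQ\to\mathbb T_{\mathfrak m}$ is an isomorphism of reduced complete intersections.
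\item The image of $\mathrm{Ann}(\wp)$ in $R_\QQ/\wp=\ZZ_p$ is $c_\Sigma\ZZ_p$.
\item The module $H^1(X_0(N_\Sigma),\ZZ_p)_{\mathfrak m}$ is free over $\mathbb T_{\mathfrak m}$.
\end{itemize}
Thus $\mathrm{Ann}(\wp)=\ZZ_p\cdot c_\Sigma\varepsilon_\QQ$. By freeness, every class in this module that is killed by $\wp$ is $c_\Sigma\varepsilon_\QQ$ times an integral class.

Since $p\nmid2N$ and $A[p]$ is irreducible, $A$ has a modular parametrisation with Manin constant prime to $p$. So there is $\Omega_\Sigma\in\ZZ_{(p)}\cdot\Omega$ for which
\[\delta=\mathrm{Re}(2\pi if_\Sigma(z)dz)/\Omega_\Sigma\]
maps $H_1(X_0(N_\Sigma),\ZZ_p)$ onto $\ZZ_p$. By the above, the pullback of $\delta$ to $X_0(N')$ is Poincar\'e dual to $c_\Sigma\varepsilon_\QQ z_0$ for some $z_0\in H_1(X_0(N'),\ZZ_p)$.

\subsubsection{}
We recall an argument of Stevens \cite{St}. Let $N''$ be prime to $p$. Then $H_1(X_0(N''),\ZZ)$ lies in the group generated by $\{0,\infty\}$ and the paths $\{a/r,\infty\}$, where $r\nmid apN''$ is a prime with $r\not\equiv1\pmod p$.

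Indeed, this homology group is generated by the paths $\{0,b/e\}$ with $\left(\begin{smallmatrix}*&b\\ *&e\end{smallmatrix}\right)\in\Gamma_0(N'')$ and $b\ne0$. The class of such a path is unchanged if we negate $(b,e)$, or alter $e$ by a multiple of $N''b$. Dirichlet's theorem then allows us to take for $e$ a prime of the stated kind.

Apply this with $N''=N_\Sigma$. One of these paths has a $\delta$-period of valuation at most zero. We use Fourier inversion on $(\ZZ/r)^\times$, which has order prime to $p$. By Birch's formula, the Fourier coefficients of $a\mapsto\delta\{a/r,\infty\}$ at non-trivial even characters are unit multiples of the numbers $L_\Sigma(A,\eta,1)/\Omega_\Sigma$. They vanish at odd characters. At the trivial character one gets an integral multiple of $\delta\{0,\infty\}=\pm L_\Sigma(A,1)/\Omega_\Sigma$. So there is an even datum $(r,\eta_0)$ with
\begin{equation}\label{val}
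\mathrm{ord}_p\bigl(L_\Sigma(A,\eta_0,1)/\Omega_\Sigma\bigr)\le0 .
\end{equation}

\subsubsection{}
Let $\mathrm{pr}:Y_\QQ\to Y_0(N')$ be the natural map. After applying $\varepsilon_\QQ$ it does not matter which cusps are removed or collapsed. We may thus define a linear form on modular symbols of level $N'$ by
\[\lambda(z)=c_\Sigma\langle E_\QQ\,\mathrm{pr}^*(\varepsilon_\QQ z),\,y_\QQ(\eta_0,1)\rangle .\]
At each $q\in\Sigma$ the Kirillov function of $f_\Sigma$ is the characteristic function of $\ZZ_q^\times$. Its projection to the $\be_\QQ$-eigenspace is $\mathcal W_1$. The computation in Lemma \ref{hecke} therefore shows that $\lambda(z_0)$ is a unit multiple of $L_\Sigma(A,\eta_0,1)/\Omega_\Sigma$.

The level group of $Y_0(N')$ is $(\prod_{q\in\Sigma}\ZZ_q^\times)\cdot U_\QQ$. So for a character $\beta$ of $(\ZZ/\ell)^\times=\hat\ZZ^\times/(1+\ell\hat\ZZ)^\times$ one has
\[y'_\QQ=\mathrm{pr}^*\Bigl(\sum_a\beta(a)\,W\{-a/\ell,\infty\}\Bigr),\]
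where $W$ acts as an Atkin-Lehner involution.

Now apply Stevens's argument to $Wz_0$, with $N''=N'$, and use Fourier inversion. This expresses $\lambda(z_0)$ as an $\cO$-linear combination of the numbers $c_\Sigma I_\QQ(\eta_0,1)$ for finitely many data $(\ell,\beta)$. These numbers lie in $\cO$ by Theorem \ref{key}. By (\ref{val}) one of them is a unit, and $L_\Sigma(A,\eta_0,1)/\Omega_\Sigma\in\cO^\times$. This proves (\ref{goal}).

\subsection{General totally real fields}\label{baseII}
By Rohrlich \cite{Ro} there are Hecke characters $\eta_0$ and $\beta$ of finite order, totally even and totally odd respectively, with $L(A,\eta_0,1)L(A,\beta,1)\ne0$. We let $K$ be the field that they cut out, and take $r=\ell=1$.

Let $\Sigma_0$ be a finite set of at least two finite places. It must contain the bad places and those dividing $\mathfrak d$ or the conductor of $K/k$. Choose $m$ so large that $\eta_0$ and $\beta$ define data. Choose $n$ so large that $\mathcal W_1$ is an eigenvector of $J_v$ for each $v\in\Sigma_0$. None of these choices depends on $p$.

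For large $p$ no place of $\Sigma_0$ can ramify in a $p$-extension. We take $\Sigma=\Sigma_0\sqcup S$, where $S$ is the set of places that ramify in $F$. For $v\in S$, of norm $q$, put
\[Q_v=\det(1-q^{-1}\Fr_v\mid\ad^0V_p(A))=(1-q^{-1})\bigl((q+1)^2-a_v(A)^2\bigr)q^{-2}.\]

\begin{lemma}\label{selbound}
For almost all $p$, and every $S$, the number $c_\Sigma$ divides $\prod_{v\in S}Q_v$.
\end{lemma}

\begin{proof}
Let $R$ be the ring $R_k$ for $\Sigma_0$. By Serre's open image theorem we may assume that $\bar\rho$ is surjective, and that $p>5$ is unramified in $k$. We then have three standard facts.
\begin{itemize}
\item $R$ is a quotient of a power series ring over $\ZZ_p$ by at most as many relations as variables \cite{Boe}.
\item $R$ is finite over $\ZZ_p$, and its characteristic zero points come from Hilbert newforms of weight two. This is the Taylor-Wiles-Kisin theorem; see \cite[\S\S3, 5]{Ge}.
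\item The tangent space $H^1_f(k,\ad^0V_p(A))$ of $R[1/p]$ at $A$ vanishes \cite{NT}.
\end{itemize}
The first two imply that $R$ is flat over $\ZZ_p$. The newforms that occur are unramified outside $\Sigma_0$ and have the same Swan conductors as $A$. So they belong to a finite set independent of $p$. For large $p$ only that of $A$ has residual representation $\bar\rho$. The third fact then gives $R=\ZZ_p$.

Put $\mathcal A=\ad^0T_p(A)\otimes\QQ_p/\ZZ_p$. The module $\wp/\wp^2$ for $\Sigma$ is dual to the group of classes in $H^1(k,\mathcal A)$ that are flat above $p$ and unramified outside $\Sigma$ and $p$. The corresponding group for $\Sigma_0$ vanishes. So the group for $\Sigma$ embeds, by restriction to inertia, in $\bigoplus_{v\in S}\mathcal A(-1)^{\Fr_v=1}$. The summand at $v$ has order equal to the $p$-part of $Q_v$.
\end{proof}

\begin{lemma}\label{level}
Let $I^0$ be the value of $I_k(\eta_0,1)$ for $\Sigma_0$. It is a non-zero algebraic number. Up to a $p$-adic unit, the value for $\Sigma$ is $I^0\prod_{v\in S}P_v(\eta_0)P_v(\beta)/Q_v$.
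\end{lemma}

\begin{proof}
Algebraicity holds because the cycles and operators have algebraic coefficients.

Conjugating the coordinates of $(\CC\setminus\RR)^d$ gives an action of $\{\pm1\}^d$ on $Y_k$, in which each generator reverses orientation. This action splits the $\be_k^{\pm1}$-eigenspaces of $J_k$ in the $\pi_k$-isotypic cohomology into lines. Let $\omega^+$ span the totally even line for $\be_k$, and let $\omega^-$ span the totally odd line for $\be_k^{-1}$. These lines are dual under cup product. The cycle $y=y_k(\eta_0,1)$ is totally even and $y'_k$ is totally odd. Up to an integer prime to $p$ we therefore have
\[I_k(\eta_0,1)=\frac{\int_{y}\omega^+\cdot\int_{y'_k}\omega^-}{\int_{Y_k}\omega^+\wedge\omega^-}.\]
As in Lemma \ref{hecke}, the integrals in the numerator are non-zero multiples of $L(A,\eta_0,1)$ and $L(A,\beta,1)$. For the second one also uses the local functional equation at $v_2$. Hence $I^0\neq0$.

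Adding a place $v\in S$ replaces the normalised spherical vector $\mathcal W^\circ$ by its projection $\mathcal W_1$. This multiplies the numerator by $P_v(\eta_0)P_v(\beta)$. It multiplies the denominator by
\[[\bG(\cO_{k_v}):U_v]\cdot\frac{\int|\mathcal W_1|^2d^\times a}{\int|\mathcal W^\circ|^2d^\times a}=\frac{(q+1)q^{n-1}}{(1+q^{-1})Q_v^{-1}}=q^nQ_v .\qedhere\]
\end{proof}

For large $p$, both $I^0$ and $L_{\Sigma_0}(A,\eta_0,1)/\Omega$ lie in $\cO^\times$. If $v\in S$ and $u$ is a place of $K$ above $v$, then $P_v(\eta_0)$ and $P_v(\beta)$ divide $|A(\kappa_u)|$ in $\cO$. So they are units by (H$_K$). The two lemmas now show that $c_\Sigma I_k(\eta_0,1)$ has valuation at most zero. It is integral by Theorem \ref{key}, and (\ref{goal}) follows.

\subsection{The proof of Theorem \ref{D}}
By Lemma \ref{easy}, Theorem \ref{D} follows from the case $\eta=1$ of the next result.

\begin{proposition}\label{inB}
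Let $\Sigma$ be as in Theorem \ref{D}. In setting {\rm (I)}, let $\eta$ be an even Dirichlet character of order prime to $p$ that is unramified outside $\Sigma$. In setting {\rm (II)}, let $\eta=1$. Then $\psi\mapsto L_\Sigma(A,\eta\psi,1)/\Omega^{\psi(1)}$ belongs to $\cB$.
\end{proposition}

\begin{proof}
For the sets $\Sigma$ considered above, apply Theorem \ref{key} and (\ref{goal}), and multiply by $\Det(\Omega_0/\Omega)$.

Adding to $\Sigma$ a good place $v$, unramified for $F$ and $\eta$, multiplies the function by $\Det(u_v)$. Here $u_v\in\cO[G]$ has augmentation $P_v(\eta)$. By Lemma \ref{easy}, such a place can always be added, and it can be removed if $P_v(\eta)$ is a unit.

In setting (II) this removes the superfluous places of $\Sigma_0$ for large $p$. In setting (I) it deals with the case $|\Sigma|=1$. Indeed, there are infinitely many $v$ with $P_v(\eta)$ a unit, since otherwise $\bar\rho$ would be reducible by the Chebotarev and Brauer-Nesbitt theorems.
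\end{proof}

\section{Congruences and refined BSD}

\subsection{The proof of Theorems \ref{A} and \ref{B}}
We treat both results at once. In Theorem \ref{A} we put $F'=k$, $P=G$, $D=1$ and $\Omega=\Omega_A$, and use the set $\Sigma$ of \S\ref{baseII}. In Theorem \ref{B} we let $\Sigma$ be the set of primes dividing $Nd_F$.

In the first case $A(k)$ and the Tate-Shafarevich group of $A$ over $k$ are finite \cite{Ne}. So, taking $p$ large in that case, we have in both cases that
\begin{itemize}
\item $p\nmid d_F$, and the chosen differential is a N\'eron differential above $p$;
\item $\Sel_p(A_{F'})=0$, and $A(F'_u)[p]=0$ for all $u\mid\Sigma$;
\item $L(A,\eta,1)/\Omega_A$ is a unit for each character $\eta$ of $D$ and each $j$.
\end{itemize}

\subsubsection{}
Since $P$ is a $p$-group, $A(F_w)[p]=0$ for all $w\mid\Sigma$. Hence these groups $A(F_w)$ are uniquely $p$-divisible, and $A(F)[p]=0$. At the other finite places $F/F'$ is unramified and the reduction is good. Thus $H^1(F_w/F'_u,A(F_w))$ vanishes for all $w$. It follows that $\Sel_p(A_F)^P=\Sel_p(A_{F'})=0$, and so $\Sel_p(A_F)=0$.

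We use the form of $\BSD_p(A_{F/k})$(iv) given in \cite[Lem. 3.11]{BM}, for the set consisting of $\Sigma$ and the archimedean places. Choose the differentials $\omega_\bullet$ of \cite[Lem. 4.1]{BM} using elements $z_i\in F$ that form a $\ZZ_p[G]$-basis of $\ZZ_p\otimes\cO_F$.

All three terms on the algebraic side of the equality then vanish. The Selmer complex is acyclic, by the vanishing just proved and the exact sequence in the proof of \cite[Prop. 2.8]{BM}. The module $\mathcal Q(\omega_\bullet)$ has trivial $p$-part by our choice of $\omega_\bullet$. The Fontaine-Messing term vanishes because $p\nmid d_F$ \cite[Lem. 6.12]{BM}.

\subsubsection{}
Let $\mathcal M$ be the matrix of Galois resolvents of the $z_i$. As $F$ is totally real, the period attached to $\psi$ is $\Omega_A^{\psi(1)}$. By \cite[Lem. 4.1]{BM}, it remains to show that
\[\mathcal L:\psi\mapsto\frac{L_\Sigma(A,\check\psi,1)}{\Omega_A^{\psi(1)}}\cdot\Det(\mathcal M)(\psi)\]
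belongs to $\Det(\ZZ_p[G]^\times)$.

For $v\in\Sigma$, the product of the $P_v(\eta)$ over the characters of $D$ is the corresponding Euler factor for $A$ over $F'$. It is a unit because $A(F'_u)[p]=0$ for $u\mid v$. So each $L_\Sigma(A,\eta,1)/\Omega_A$ is a unit.

Apply Proposition \ref{inB}, Lemma \ref{easy}(ii) and Proposition \ref{crit} to the $p$-extension $F^D/k$ and each $\eta$. The ring $\cO[G]$ is the product over $\eta$ of copies of $\cO[P]$, and $\Det(\cO[G]^\times)$ is stable under $\psi\mapsto\check\psi$. So the first factor of $\mathcal L$ lies in $\Det(\cO[G]^\times)$. In particular $L(A_F,1)\ne0$. Since $p\nmid d_F$, the matrix $\mathcal M$ is invertible over $\cO[G]$. Hence $\mathcal L\in\Det(\cO[G]^\times)$.

\subsubsection{}\label{rat}
By Taylor's fixed point theorem \cite[Ch. 8]{Ta}, a Galois equivariant element of $\Det(\cO[G]^\times)$ lies in $\Det(\ZZ_p[G]^\times)$. By \cite[Prop. 4.3(i)]{BM}, $\mathcal L$ is Galois equivariant if the same is true of
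\[\mathcal R:\psi\mapsto L_\Sigma(A,\check\psi,1)\,\tau(\QQ,\psi)/\Omega_A^{\psi(1)},\]
where $\tau(\QQ,\psi)$ is the Galois-Gauss sum.

Consider the group of virtual characters $\psi$ such that $\mathcal R(\psi^\sigma)=\mathcal R(\psi)^\sigma$ for all $\sigma\in\mathrm{Aut}(\CC)$. It contains $1_G$, by hypothesis in Theorem \ref{A} and by the theory of modular symbols in Theorem \ref{B}.

Let $D\le H\le G$, and let $\chi$ be a linear character of $H$. By Shimura's theorem (\cite{Sh}; see also \cite{RT}), the product of $L(A_{F^H},\check\chi,1)/L(A_{F^H},1)$ with the Gauss sum of $\chi$ is Galois equivariant in $\chi$. Galois-Gauss sums are inductive in degree zero, so our group contains $\Ind_H^G(\chi-1)$. If $H$ has index $p$ in $H'$, then
\[\Ind_H^G1=p\Ind_{H'}^G1+\sum_{\chi}\Ind_{H'}^G(\chi-1),\]
where $\chi$ runs over the characters of $H'/H$. By induction the group contains every $\Ind_H^G\chi$, and hence every irreducible character of $G$. This completes the proof.\qed

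\begin{remark}\label{solv}
Suppose that $A$ is defined over $\QQ$, that $k/\QQ$ is a solvable Galois extension, and that $L(A_k,1)\ne0$. Then the induction in \S\ref{rat}, applied along a tower of cyclic extensions of prime degree, proves the rationality assumed in Theorem \ref{A}.
\end{remark}

\begin{remark}
The equality just proved involves only $p$-primary Selmer groups. If $A$ has no complex multiplication, then $L(A_F,1)\ne0$ implies that the full Tate-Shafarevich group over $F$ is finite \cite{Ne}. Claims (i)--(iii) of \cite[Conj. 3.3]{BM} then hold as well, since $A(F)$ is finite and $G$ has no irreducible symplectic character.
\end{remark}

\subsection{The proof of Corollary \ref{C}}
The construction of Scholz and Reichardt \cite[\S2.1]{Se} realises $P$ as $\Gal(F_0/\QQ)$ by choosing the ramified primes one at a time. Each may be taken to be any prime, outside a finite set, whose Frobenius in a certain Galois extension $E/\QQ$ is conjugate to a prescribed $\sigma\in\Gal(E/\QQ(\mu_p))$. Here $E/\QQ(\mu_p)$ is a $p$-extension.

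In case (i) let $\tilde K$ be the normal closure of $K$ over $\QQ$. In case (ii) let $\tilde K=F'$. Take $p\nmid[\tilde K:\QQ]$. The elements of $G_\QQ$ that are trivial on $\tilde K$ and induce $\sigma$ form a coset of $G_{\tilde KE}$. We claim that, for large $p$, this coset contains an element whose trace differs from $2$ on the $p$-torsion of every conjugate of $A$.

Suppose first that $A$ has no complex multiplication. For large $p$ the group $G_{\tilde K(\mu_p)}$ acts on each of these modules through all of $\mathrm{SL}_2(\mathbb F_p)$. So does $G_{\tilde KE}$, since $\mathrm{SL}_2(\mathbb F_p)$ is perfect. The unwanted elements thus form a proportion at most $[k:\QQ]\,p/(p^2-1)$ of the coset, and this is less than one for large $p$.

Suppose next that $A/\QQ$ has complex multiplication. For large $p$ the image of $G_{\tilde K(\mu_p)}$ contains an element of order four, and hence so does that of $G_{\tilde KE}$. The latter image therefore contains $-1$. We can thus change the sign of the trace, and the claim follows.

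By the Chebotarev theorem, each ramified prime $q$ of $F_0$ can now be chosen to split completely in $\tilde K$ and to satisfy $A(\kappa_v)[p]=0$ for all $v\mid q$. It can also be chosen outside any given finite set, so there are infinitely many such fields $F_0$.

For (i), apply Theorem \ref{A} to $F_0k$. For (ii), apply Theorem \ref{B} to $F_0F'$. Its remaining hypotheses hold for almost all $p$: the numbers $L(A,\eta,1)/\Omega_A$ are algebraic and non-zero, and $A(F')$ and the Tate-Shafarevich group over $F'$ are finite by Kato \cite{Kat}.\qed

\end{document}
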